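\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RTA}{\mathrm{RT}^{\le}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EFA}{\mathrm{EFA}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\ind}{\mathrm{I}}
\newcommand{\bd}{\mathrm{B}}
\newcommand{\II}{\mathrm{I}^0_1}
\newcommand{\Cod}{\mathrm{Cod}}
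\newcommand{\Def}{\textrm{-}\mathrm{Def}}
\newcommand{\hy}{\textrm{-}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Bad}{\mathrm{Bad}}

\title{How much arithmetic can finitistically\\ reducible combinatorics prove?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order consequences of all finitistically reducible combinatorial principles taken together. By such a principle we mean a sentence $\forall X\,\exists Y\,\theta$, with $\theta\in\Sigma^0_3$, that is $\forall\Pi^0_3$-conservative over $\RCA_0$. Let $\RTA$ be Ramsey's Theorem for all exponents up to an arbitrary bound simultaneously, and let $\CL$ say that the intersection of all $\Sigma^0_1$ cuts is closed under the total computable functions. We show that the joint $\Pi^1_1$ consequences of these principles are exactly those of $\RCA_0+\bd\Sigma^0_2+\neg\ind\Sigma^0_2$ together with $\RTA$ and $\CL$ for $\Delta^0_2$-sets. Their first-order consequences form an explicitly axiomatized proper subtheory of $\PA$ that is contained in no $\ind\Sigma_\ell$.

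The proof rests on two other general results. First, a sentence of the above form is $\forall\Pi^0_3$-conservative over the weak base theory $\RCA^*_0$ if and only if it is provable in $\WKL^*_0+\neg\ind\Sigma^0_1+\RTA+\CL$. Second, if any theory is $\forall\Pi^0_3$-conservative over $\RCA_0$, then its $\forall\Pi^0_4$ consequences are provable in $\RCA_0+\bd\Sigma^0_2$.
\end{abstract}

Simpson's partial realization of Hilbert's programme \cite{simpson:hilbert} asks which infinitary theorems can be eliminated from proofs of finitistic statements. Weak K\"onig's Lemma is the classical example. Patey and Yokoyama \cite{py} added Ramsey's Theorem for pairs, $\RT^2_2$, by showing that it is $\forall\Pi^0_3$-conservative over $\RCA_0$. A result of this kind leaves open what the principle proves at higher quantifier complexity, and so far that problem has been attacked one principle at a time. Le Hou\'erou, Patey and Yokoyama \cite{lpy} developed a new notion of largeness to prove that $\RT^2_2$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\bd\Sigma^0_2$. Le Hou\'erou and Patey \cite{lp:ovw,lp:csl} obtained the same conclusion for variable word theorems and for the tree theorem for pairs. Very recently, full $\Pi^1_1$-conservativity was proved by Hwang for $\RT^2_2$ (see the account in \cite{patey}) and by Patey \cite{patey} for the Ordered Variable Word theorem.

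Ko{\l}odziejczyk, Kowalik and Yokoyama \cite{kky} approached the subject through the weaker base theory $\RCA^*_0$, in which an unbounded set need not have arbitrarily large finite subsets. They found that Ramsey's Theorem for a fixed exponent then has unfamiliar first-order consequences. They also showed that $\RT^2_2$ for $\Delta^0_2$-sets is $\Pi_4$- but not $\Pi_5$-conservative over $\bd\Sigma_2$, and they asked how much the weak setting can tell us about the usual one. Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama \cite{fkwy} later proved that $\WKL$ is the strongest $\Pi^1_2$ sentence that is $\Pi^1_1$-conservative over $\RCA^*_0+\neg\ind\Sigma^0_1$. This does not account for the principles that are only partially conservative, such as those in \cite{kky,fkk}.

Here we treat all partially conservative principles at once. We consider sentences $\forall X\,\exists Y\,\theta$ with $\theta\in\Sigma^0_3$. This is the form of $\WKL$, of $\RT^n_k$, and of the tree and variable word theorems. Let $\FR$ be $\RCA_0$ plus \emph{all} such sentences that are $\forall\Pi^0_3$-conservative over $\RCA_0$. We axiomatize the $\Pi^1_1$ and the first-order consequences of $\FR$. Beyond $\bd\Sigma^0_2$ and the failure of $\ind\Sigma^0_2$, they have just two sources. One is Ramsey's Theorem for $\Delta^0_2$-sets with the weak notion of infinity. The other is the closure of a canonical cut under fast-growing functions, a phenomenon first observed over $\RCA^*_0$ in \cite{kwy}. So the effects discovered in \cite{kky,kwy} are, in their general form, the only ones that can occur.

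Section \ref{sec:prelim} fixes notation. In Section \ref{sec:all}, we introduce the version $\RTA$ of Ramsey's Theorem that deals with all exponents up to a given bound. Without $\Sigma^0_1$ induction, it gives $\N$ the partition property of a Ramsey cardinal. It is nevertheless $\forall\Pi^0_3$-conservative over $\RCA^*_0$.

In Section \ref{sec:char}, we show that $\RTA$ is as strong as a principle of our form with this conservation property can be. In the absence of $\Sigma^0_1$ induction, it implies all the others, given $\WKL$ and the closure axioms (Theorem \ref{thm:weak}).

In Section \ref{sec:lift}, we pass to $\RCA_0$ and prove that $\forall\Pi^0_3$-conservativity over $\RCA_0$ always implies that the $\forall\Pi^0_4$ consequences follow from $\bd\Sigma^0_2$ (Theorem \ref{thm:lift}). In particular, the main theorem of \cite{lpy} follows from that of \cite{py} with no further combinatorics.

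Section \ref{sec:rel} combines the two results to find the $\Pi^1_1$ consequences of $\FR$ (Theorem \ref{thm:main}). Section \ref{sec:fo} gives its first-order consequences (Theorem \ref{thm:fo}) and shows that they stay the same if only true principles are admitted.

\section{Preliminaries}\label{sec:prelim}

Background on second- and first-order arithmetic can be found in \cite{simpson:sosoa} and \cite{hp}. We write $\omega$ for the standard numbers and $\N$ for the numbers of the theory at hand. The theory $\RCA^*_0$ has $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and $\exp$, and it proves $\bd\Sigma^0_1$. By $\EFA$ we mean $\ind\Delta_0+\exp$ with a symbol for $2^x$. Bounded first-order formulas of that language are \emph{elementary}. An \emph{$\omega$-extension} of a model $(M,\X)$ adds sets but no numbers.

A set variable may stand for a finite tuple of sets. The string of the first $y$ bits of $Z$ is $Z\res y$, taken componentwise for tuples. Over $\RCA^*_0$, each $\Sigma^0_1$ formula has a normal form $\exists y\,\beta(x,Z\res y)$ with $\beta$ elementary.

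A sentence is $\forall\Pi^0_n$ if it is $\forall X\,\theta$ with $\theta\in\Pi^0_n$, and $\forall\exists\Sigma^0_n$ if it is $\forall X\,\exists Y\,\theta$ with $\theta\in\Sigma^0_n$. Number quantifiers can be absorbed into adjacent set quantifiers of the same kind. Thus, for $n\ge3$, the matrix of a $\forall\exists\Sigma^0_n$ sentence may be taken to be $\Pi^0_{n-1}$, and the negation of a $\forall\Pi^0_n$ sentence has the form $\exists Z\,\alpha(Z)$ with $\alpha\in\Pi^0_{n-1}$. A sentence $\psi$ is \emph{$\Gamma$-conservative} over $T$ if $T$ proves every $\Gamma$ consequence of $T+\psi$. Note that $\forall\Pi^0_3$-conservativity over $\RCA_0$ is the relativized form of finitistic reducibility: it says that no new $\Pi^0_2$ statement about a set follows from any $\Pi^0_2$ assumption about that set.

\emph{Infinite} always means unbounded, and a \emph{$k$-set} is a finite set with $k$ elements. The cut $\II$ consists of those $k$ for which every infinite set has a $k$-subset. An infinite set is \emph{short} if it has no $n$-subset for some $n$. For a cut $M$ of $K\models\EFA$, the family $\Cod(K/M)$ consists of the traces on $M$ of the finite sets of $K$.

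We fix an elementary relation ``$e$ halts on $\sigma$'', preserved under extending $\sigma$, such that the jump $X'=\{e:\exists n\,(e\text{ halts on }X\res n)\}$ is provably $\Sigma_1(X)$-complete under elementary reductions. We write $M[X]$ for the structure whose sets are the $\Delta_1(X)$-definable subsets of $M$. The \emph{jump structure} of $(M,\X)$ has as its sets the $\Delta^0_2$-definable subsets of $(M,\X)$.

We use the following known facts.

\begin{enumerate}[(F1)]
\item In $\RCA^*_0$, if $F$ is a function with $F(x)>x$ for all $x$, then the orbit of any number under $F$ is an infinite set. The scheme $\ind\Sigma^0_1$ fails exactly if there is a short set \cite{simpson-smith}.
\item If $M$ is a proper cut of $K\models\EFA$ closed under $2^x$, then $(M,\Cod(K/M))\models\WKL^*_0$. Every countable model of $\RCA^*_0$ has an $\omega$-extension satisfying $\WKL^*_0$ \cite{simpson-smith}.
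\item In a model of $\RCA^*_0$, any two disjoint bounded $\Sigma^0_1$-definable sets are separated by a finite set of the model \cite{chong-mourad}; see \cite[Section 2]{kky}.
\item The jump structure of a model of $\RCA_0+\bd\Sigma^0_2$ satisfies $\RCA^*_0$, and for $n\ge1$ its $\Sigma^0_n$ formulas translate into $\Sigma^0_{n+1}$ formulas of the model. Conversely, if $(M,\Y)\models\RCA^*_0$ and $X,X'\in\Y$, then $M[X]\models\RCA_0+\bd\Sigma^0_2$, and the jump structure of $M[X]$ is $M[X,X']$. See \cite{belanger,patey}.
\item $\bd\Sigma^0_2$ is $\forall\Pi^0_3$-conservative over $\RCA_0$ (Paris and Friedman; see \cite{py}). Also, $\RCA_0$ proves strong $\Sigma^0_1$ collection: a partial $\Sigma^0_1$ function is bounded on each bounded set.
\end{enumerate}

Over $\RCA_0$, each of $\bd\Sigma^0_2$ and $\ind\Sigma^0_2$ is a single $\forall\Pi^0_4$ sentence. In particular, both are $\forall\exists\Sigma^0_3$.

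\section{Ramsey for all exponents}\label{sec:all}

A \emph{colouring} assigns $0$ or $1$ to each finite set. A set $H$ is \emph{homogeneous} if any two finite subsets of $H$ of the same size have the same colour.

\begin{definition}
$\RTA$ says that for every colouring $f$ and every $n$ there is an infinite $H$ such that, for each $j\le n$, $f$ is constant on the $j$-subsets of $H$.

For a $\Delta_0$ formula $\delta(x,y)$, let $\CL_\delta$ be $\forall x\!\in\!\II\,\exists y\!\in\!\II\,\delta(x,y)$. The scheme $\CL$ consists of those $\CL_\delta$ for which $\forall x\,\exists y\,\delta$ is true in $\omega$. We put
\[\UU_1=\RCA^*_0+\neg\ind\Sigma^0_1+\RTA+\CL.\]
\end{definition}

The axioms that $\UU_1$ adds to $\RCA^*_0$ are all $\forall\exists\Sigma^0_3$. For $\CL_\delta$, considering the least witness $y$ shows that it is equivalent to the following: for every $x$ and every infinite $A$, either some infinite set has no $x$-subset, or $A$ has a $y$-subset for some $y$ with $\delta(x,y)$.

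For infinite $A$, let $\up{x}{A}$ be the least element of $A$ that is at least $x$, and let $\up{B}{A}=\{\up{x}{A}:x\in B\}$. If $B$ is an infinite set, then $\up{B}{A}$ is an infinite subset of $A$, and it exists by bounded comprehension. By taking least preimages, every $k$-subset of $\up{B}{A}$ is $\up{s}{A}$ for a $k$-subset $s$ of $B$. Hence $\RCA^*_0$ proves:
\begin{equation}\label{eq:shorten}
\text{if } k\notin\II, \text{ then every infinite set has an infinite subset with no $k$-subset.}
\end{equation}

\begin{lemma}\label{lem:short}
$\RCA^*_0$ proves that if $A$ is short, then $\RTA$ holds exactly if every colouring has an infinite homogeneous subset of $A$.
\end{lemma}

\begin{proof}
One direction is trivial. For the other, suppose that $A$ has no $n$-subset and let $f$ be a colouring. Apply $\RTA$ to $n$ and $s\mapsto f(\up{s}{A})$, obtaining $H$. Every finite subset of $\up{H}{A}$ has size less than $n$ and is the image of a subset of $H$ of the same size. So $\up{H}{A}$ is homogeneous for $f$.
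\end{proof}

The next lemma adapts the argument of \cite[Section 2]{kky}. The part about $\II$ is known from \cite{fkwy}.

\begin{lemma}\label{lem:inv}
Let $(M,\X)$ and $(M,\Y)$ be models of $\RCA^*_0$ with $\X\subseteq\Y$ and $(M,\X)\models\neg\ind\Sigma^0_1$. Then the two models have the same cut $\II$ and agree on $\RTA$. In particular, one satisfies $\UU_1$ exactly if the other does.
\end{lemma}

\begin{proof}
Fix an infinite $A\in\X$ with no $n$-subset, and enumerate it increasingly as $\{a_i:i\in I\}$, where $I$ is a cut below $n$. If $B\subseteq A$ is in $\Y$, then (F3), applied in $(M,\Y)$, gives a finite set separating $\{i\in I:a_i\in B\}$ from $\{i\in I:a_i\notin B\}$. So $B\in\X$. A finite subset of $A$ is determined by its set of indices, which has a code below $2^n$. The same argument therefore shows that every colouring in $\Y$ agrees on the finite subsets of $A$ with a colouring in $\X$. By Lemma \ref{lem:short}, the models agree on $\RTA$.

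If an infinite $B\in\Y$ has no $k$-subset, then neither does $\up{B}{A}$, and that set is in $\X$. So the models have the same $\II$.
\end{proof}

Let $\alpha(Z)$ be a $\Pi^0_2$ formula, in normal form $\forall x\,\exists y\,\beta(x,Z\res y)$. Let $z$ be a set, or a string of length at least $\max t$. The finite set $t$ is \emph{$\alpha$-sparse for $z$} if all $a<b$ in $t$ satisfy
\[2^a\le b\quad\text{and}\quad\forall x\!\le\!a\,\exists y\!\le\!b\,\beta(x,z\res y).\]

\begin{lemma}\label{lem:sparse}
\begin{enumerate}[(a)]
\item $\RCA^*_0$ proves that if $\alpha(Z)$ holds and $N\in\II$, then every infinite set has an $N$-subset that is $\alpha$-sparse for $Z$.
\item Let $t$ be $\alpha$-sparse for $z$ in $K\models\EFA$, and let $M$ be the supremum of a strictly increasing $\omega$-sequence of elements of $t$. Then $(M,\Cod(K/M))$ satisfies $\WKL^*_0+\alpha(Z)$, where $Z$ is the trace of $z$ on $M$.
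\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $A$ be infinite, and let $F(a)$ be the least $b\in A$ satisfying the displayed conditions. By $\bd\Sigma^0_1$, $F$ is total. The orbit of $\min A$ is infinite, and its first $N$ elements are as required. Part (b) follows from (F2) and the absoluteness of elementary formulas.
\end{proof}

We now build a cut by the indicator method of Kirby and Paris \cite{kirby-paris}. For fixed exponents over $\RCA^*_0$, compare \cite{yokoyama}.

\begin{theorem}\label{thm:u1}
Let $\alpha\in\Pi^0_2$. If $\exists Z\,\alpha(Z)$ is consistent with $\RCA^*_0$, then it holds in a model of $\UU_1+\WKL$ in which $\II=\omega$. Thus $\UU_1+\WKL$ is $\forall\Pi^0_3$-conservative over $\RCA^*_0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sparse}(a) and compactness, there are a countable $K\models\EFA$ and $t_0,z\in K$ such that $t_0$ is $\alpha$-sparse for $z$ and has nonstandard size and nonstandard minimum. Enumerate $K$ as $c_0,c_1,\ldots$. Regard $c_m$ as the colouring that gives a finite set colour $1$ exactly if its code belongs to the set coded by $c_m$.

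Suppose that $t_m$ has nonstandard size. For every standard $k$, the finite Ramsey Theorem, applied to a subset of standard size, shows that $t_m\setminus\{\min t_m\}$ has a $k$-subset homogeneous for $c_m$. This is an elementary property of $k$. By overspill, there is a homogeneous $t_{m+1}\subseteq t_m\setminus\{\min t_m\}$ of nonstandard size. If $c_m$ is nonstandard, we also arrange that $|t_{m+1}|<c_m$.

Let $M=\sup_m\min t_m$. By Lemma \ref{lem:sparse}(b), $(M,\Cod(K/M))$ satisfies $\WKL^*_0+\exists Z\,\alpha(Z)$. Each $t_m\cap M$ is an infinite set of this model. Every colouring in the model is the trace of some $c_m$, and $t_{m+1}\cap M$ is homogeneous for it. So $\RTA$ holds. If $c_m\in M$ is nonstandard, then $t_{m+1}\cap M$ has no $c_m$-subset. Hence $\II=\omega\neq M$, which gives $\CL$ and $\neg\ind\Sigma^0_1$.
\end{proof}

\section{Characterization over the weak base theory}\label{sec:char}

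Compactness derives finite combinatorial theorems from infinite ones. We now show that in $\UU_1$ one can go in the opposite direction.

Fix a $\Pi^0_2$ formula $\alpha(Z)$ and an elementary formula $\gamma$. Call a nonempty finite set $s$ \emph{good} for $Z$ if $\gamma(s,Z\res\max s)$ holds. For $k\ge1$, consider the statement
\begin{equation}\tag{$*_k$}
\text{if $\alpha(Z)$, then every infinite set has a $k$-subset that is good for $Z$.}
\end{equation}
With $Z$ quantified universally, this is $\forall\Pi^0_3$. The next lemma is the only place where we need $\CL$. It is an application of Herbrand's Theorem, and we prove it in Appendix \ref{app}.

\begin{lemma}\label{lem:refl}
Suppose that $\RCA^*_0$ proves $(*_k)$ for each standard $k\ge1$. Then $\RCA^*_0+\CL$ proves that $(*_k)$ holds for all $k\ge1$ in $\II$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Under the same assumption, $\UU_1$ proves that if $\alpha(Z)$, then there is an infinite set all of whose nonempty finite subsets are good for $Z$.
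\end{lemma}

\begin{proof}
Colour finite sets according to whether they are good. By Lemma \ref{lem:short}, there is an infinite homogeneous set $H$. Suppose that some nonempty finite subset of $H$ is not good. Then neither is the initial segment of $H$ of the same size. Let $k$ be the size of the shortest nonempty initial segment of $H$ that is not good.

By homogeneity, $H$ has no good $k$-subset, so $k\notin\II$ by Lemma \ref{lem:refl}. By \eqref{eq:shorten}, some infinite $H_0\subseteq H$ has no $k$-subset. Every nonempty finite subset of $H_0$ has size less than $k$, so it is good by homogeneity and the choice of $k$.
\end{proof}

\begin{theorem}\label{thm:weak}
A $\forall\exists\Sigma^0_3$ sentence is $\forall\Pi^0_3$-conservative over $\RCA^*_0$ if and only if it is provable in $\WKL^*_0+\neg\ind\Sigma^0_1+\RTA+\CL$.
\end{theorem}

\begin{proof}
The ``if'' direction is Theorem \ref{thm:u1}. Conversely, let $\psi$ be conservative, and write it as $\forall X\,\exists Y\,\theta(X,Y)$, where $\theta$ is $\forall x\,\exists y\,\delta(x,X\res y,Y\res y)$. Call $s$ good for $X$ if there is a string $\sigma$ of length $\max s$ such that all $a<b$ in $s$ satisfy
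\begin{equation}\label{eq:good1}
\forall x\!\le\!a\,\exists y\!\le\!b\,\delta(x,X\res y,\sigma\res y).
\end{equation}
Take $\alpha$ to be trivially true. If $\theta(X,Y)$ holds, then every nonempty set that is $\theta$-sparse for $(X,Y)$ is good for $X$. By Lemma \ref{lem:sparse}(a), $\RCA^*_0+\psi$ proves $(*_k)$ for each standard $k\ge1$. By conservativity, so does $\RCA^*_0$.

Now work in $\UU_1+\WKL$ and fix $X$. Let $H$ be given by Lemma \ref{lem:transfer}. The strings $\sigma$ that satisfy \eqref{eq:good1} for all $a<b\le|\sigma|$ in $H$ form a tree. It is infinite because the initial segments of $H$ are good. Any path $Y$ satisfies $\theta(X,Y)$.
\end{proof}

\begin{remark}
The theorem fails for $\forall\exists\Sigma^0_4$ sentences. Let $\chi$ say that there is a short set $A=\{a_i:i\in I\}$ each of whose infinite subsets has a $k$-subset for all $k\in I$. By (F3), subsets of $A$ are given by numbers, so $\chi$ is $\forall\exists\Sigma^0_4$. It holds in any nonstandard model with a set of order type $\omega$ that is unbounded. Taking the supremum of the first $\omega$ elements of $t_0$ in the proof of Theorem \ref{thm:u1}, we see that $\chi$ is $\forall\Pi^0_3$-conservative.

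However, $\chi$ contradicts $\RTA$. Colour $s\subseteq A$ according to whether the index of $\min s$ is less than $|s|$. If $H\subseteq A$ is infinite and $\min H=a_i$, then the first $i+1$ elements of $H$ and the next $i+1$ elements get different colours.
\end{remark}

Some instances of $\CL$ are redundant, since already $\RT^2_2$ implies that $\II$ is closed under exponentiation \cite{kwy}; see also \cite{ks}.

\begin{question}
Exactly which instances of $\CL$ are provable in $\RCA^*_0+\RTA$?
\end{question}

\section{From three quantifiers to four}\label{sec:lift}

In this section, we show that a $\Pi^0_3$ fact true in a model of $\bd\Sigma^0_2$ can be made to follow from a $\Pi^0_2$ fact about a new set. The set comes from Friedberg's jump inversion construction, with Shore blocking. Jump inversion in this setting is due to Belanger \cite{belanger}. The additional point we need is that each coded value can be located from a bounded amount of advice.

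Code binary strings by numbers in length-lexicographic order. Given $W$, let $\nu_p(\tau)$ be the number of $e\le p$ that halt on $(W\res|\tau|,\tau)$. Let $\ext(\rho,p,m)$ be the least string $\tau\supseteq\rho$ with $\nu_p(\tau)\ge m$, if there is one. Given also a set $G$, put
\[g^{W,G}(p,m)=\up{\,|\ext(\rho,p,m)|\,}{G},\qquad\text{where }\rho=G\res(\up{p}{G}+1).\]
This is a partial function with a $\Sigma_1(W,G)$ graph.

\begin{lemma}\label{lem:friedberg}
Let $(M,\Y)\models\RCA^*_0$, let $W,W'\in\Y$, and let $f\in\Y$ be a total function. Then there is $G\in\Y$ with $(W,G)'\in\Y$ such that:
\begin{enumerate}[(a)]
\item for every $x\ge1$ there are $p,m\le x$ and $n\ge x$ such that $g^{W,G}(p,m)$ is defined and at least $f(n)$;
\item for some infinite $D$, both $D$ and the restriction of $f$ to $D$ are $\Delta_2(W,G)$.
\end{enumerate}
In particular, given an infinite $A\in\Y$, we can choose $G$ so that some infinite subset of $A$ is $\Delta_2(W,G)$.
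\end{lemma}

\begin{proof}
For a string $\sigma$ of length $p$, let $\rho=\sigma0^{f(p)}1$. Let $m\le p+1$ be greatest such that $\ext(\rho,p,m)$ is defined, and put $F(\sigma)=\ext(\rho,p,m)$. The domain of $\ext$ is $\Sigma_1(W)$, so it belongs to $\Y$. Hence $m$ exists and $F\in\Y$. By (F1), the orbit $\sigma_0\subsetneq\sigma_1\subsetneq\cdots$ of the empty string is an infinite set, indexed by a possibly proper cut. Its union is a set $G\in\Y$.

If $e\le|\sigma_i|$, then $e\in(W,G)'$ exactly if $e$ halts on $(W\res|\sigma_{i+1}|,\sigma_{i+1})$. Indeed, halting only on a longer initial segment would contradict the maximality of $m$. So $(W,G)'\in\Y$ by $\Delta^0_1$ comprehension.

For (a), take $i$ with $|\sigma_i|<x\le|\sigma_{i+1}|$. Let $p=|\sigma_i|$ and $n=|\sigma_{i+1}|$, and let $m\le p+1\le x$ be the number used to define $F(\sigma_i)$. We have $\up{p}{G}=p+f(p)$, so the string $\rho$ in the definition of $g$ is the one in the definition of $F(\sigma_i)$. Therefore $g^{W,G}(p,m)=\up{n}{G}=n+f(n)$.

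For (b), let $D$ be the set of the lengths $|\sigma_i|$, and put $f^*(p)=\up{p}{G}-p$. Then $f^*$ agrees with $f$ on $D$. Repeating the construction with $f^*$ in place of $f$ produces the same orbit, and can be done inside $M[W,W',G]$. So $D$ and $f\res D$ belong to the jump structure of $M[W,G]$.

For the last assertion, take $f(n)=\up{n}{A}$. As $f(n)\ge n$, the set $f[D]\subseteq A$ is infinite and belongs to that jump structure.
\end{proof}

\begin{definition}
Let $\pi(X)$ be the $\Pi^0_3$ formula $\forall x\,\exists y\,\forall z\,\delta(x,y,z,X)$. Its \emph{certified form} $\pi^c(X,W,G)$ is the $\Pi^0_2$ formula
\[\forall x\,\forall s\,\exists p,m\!\le\!x\!+\!1\,\exists u\,\bigl[g^{W,G}(p,m)=u\wedge\exists y\!\le\!u\,\forall z\!\le\!s\,\delta(x,y,z,X)\bigr].\]
\end{definition}

\begin{lemma}\label{lem:cert}
\begin{enumerate}[(a)]
\item $\RCA_0$ proves $\pi^c(X,W,G)\Rightarrow\pi(X)$.
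\item Let $(M,\Y)\models\RCA^*_0$ and $W,W'\in\Y$. If $X$ is $\Delta_1(W)$ and $\pi(X)$ holds, then $\pi^c(X,W,G)$ holds for some $G\in\Y$ with $(W,G)'\in\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix $x$. Strong $\Sigma^0_1$ collection gives a bound $w$ on all the defined values $g^{W,G}(p,m)$ with $p,m\le x+1$. So for every $s$ there is $y\le w$ with $\forall z\!\le\!s\,\delta$. By $\bd\Sigma^0_1$, a single $y\le w$ works for all $z$.

For (b), let $f(n)$ be the least $b$ such that $\forall x\!\le\!n\,\exists y\!\le\!b\,\forall z\,\delta$. The relation $\forall z\,\delta$ is $\Pi_1(W)$, so it is a set in $\Y$. Hence $f$ is total, by $\bd\Sigma^0_1$ in $(M,\Y)$, and $f\in\Y$. Apply Lemma \ref{lem:friedberg}(a).
\end{proof}

\begin{theorem}\label{thm:lift}
Let $S$ be any $\forall\Pi^0_3$-conservative extension of $\RCA_0$. Then every $\forall\Pi^0_4$ consequence of $S$ is provable in $\RCA_0+\bd\Sigma^0_2$.
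\end{theorem}

\begin{proof}
Suppose that $\pi\in\Pi^0_3$ and that $\pi(X)$ holds in a model of $\RCA_0+\bd\Sigma^0_2$. Apply Lemma \ref{lem:cert}(b) in the jump structure, with $W=X$. By (F4), $M[X,G]$ is a model of $\RCA_0$, and it satisfies $\exists X,W,G\,\pi^c$. The negation of this sentence is $\forall\Pi^0_3$, so the sentence is consistent with $S$. By Lemma \ref{lem:cert}(a), so is $\exists X\,\pi(X)$.
\end{proof}

\begin{corollary}
Over $\RCA_0$, $\bd\Sigma^0_2$ is the strongest $\forall\Pi^0_4$ sentence that is $\forall\Pi^0_3$-conservative.
\end{corollary}

\section{Relativizing the characterization}\label{sec:rel}

\begin{definition}
$\FR$ is $\RCA_0$ together with all $\forall\exists\Sigma^0_3$ sentences that are $\forall\Pi^0_3$-conservative over $\RCA_0$.

For a sentence $\chi$, let $\Delta^0_2\hy\chi$ say that $\chi$ holds in the jump structure. We put
\[\UU_2=\RCA_0+\bd\Sigma^0_2+\neg\ind\Sigma^0_2+\Delta^0_2\hy\RTA+\Delta^0_2\hy\CL.\]
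\end{definition}

A model of $\RCA_0+\bd\Sigma^0_2$ satisfies $\UU_2$ exactly if its jump structure satisfies $\UU_1$. Saying that two $\Sigma^0_2$ formulas define complementary sets is $\Pi^0_3$. So, by (F4), if $\chi$ is $\forall\exists\Sigma^0_3$, then $\Delta^0_2\hy\chi$ is $\forall\exists\Sigma^0_4$. Thus $\UU_2$ is axiomatized over $\RCA_0+\bd\Sigma^0_2$ by $\forall\exists\Sigma^0_4$ sentences.

\begin{lemma}\label{lem:u2}
Let $\pi\in\Pi^0_3$. If $\exists X\,\pi(X)$ is consistent with $\RCA_0+\bd\Sigma^0_2$, then it holds in a model of $\UU_2$ whose jump structure has $\II=\omega$. Thus $\UU_2$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\bd\Sigma^0_2$.
\end{lemma}

\begin{proof}
The statement ``$J=X'$ and $\pi(X)$'' is equivalent to a $\Pi^0_2$ property of $(X,J)$, since $J$ decides the $\Pi^0_1$ part of $\pi$. It is satisfied in a jump structure, so it is consistent with $\RCA^*_0$. Theorem \ref{thm:u1} gives $(M,\Y)\models\UU_1$ with $\II=\omega$ and $X,X'\in\Y$ such that $\pi(X)$.

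Apply the last assertion of Lemma \ref{lem:friedberg} to $W=X$ and a short $A\in\Y$. Then $M[X,G]\models\RCA_0+\bd\Sigma^0_2$. Its jump structure is contained in $(M,\Y)$ and has a short set. By Lemma \ref{lem:inv}, it satisfies $\UU_1$ and has $\II=\omega$.
\end{proof}

Call a sentence $\psi=\forall X\,\exists Y\,\theta(X,Y)$ \emph{tame} if one of the following holds:
\begin{enumerate}[(T1)]
\item $\theta\in\Sigma^0_3$ and $\psi$ is $\forall\Pi^0_3$-conservative over $\RCA_0$;
\item $\theta\in\Sigma^0_4$ and $\psi$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\bd\Sigma^0_2$.
\end{enumerate}
The idea of looking for solutions whose jumps lie in a model of $\WKL^*_0$ comes from \cite{belanger,fkwy}. We show that if this model satisfies $\UU_1$, then every tame sentence has such solutions.

\begin{lemma}\label{lem:low}
Let $\forall X\,\exists Y\,\theta$ be tame, let $(M,\Y)\models\UU_1+\WKL$, and let $X,X'\in\Y$. Then there is $Y\in\Y$ such that $\theta(X,Y)$ and $(X,Y)'\in\Y$.
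\end{lemma}

\begin{proof}
Let $\psi$ be the sentence. Let $S$ be $\RCA_0+\psi$ in case (T1), and $\RCA_0+\bd\Sigma^0_2+\psi$ in case (T2). In both cases the $\forall\Pi^0_4$ consequences of $S$ are provable in $\RCA_0+\bd\Sigma^0_2$; for (T1) this is Theorem \ref{thm:lift}.

We may take $\theta$ to be $\forall x\,\exists y\,\forall z\,\delta(x,y,X\res z,Y\res z)$ with $\delta$ elementary. In case (T1), we choose $\delta$ so that $\forall z\,\delta$ is equivalent to an elementary property of $x$, $X\res y$ and $Y\res y$. Using $\bd\Sigma^0_1$ in case (T1) and $\bd\Sigma^0_2$ in case (T2), $S$ proves
\begin{equation}\label{eq:bound}
\theta(X,Y)\Rightarrow\forall a\,\exists b\,\forall x\!\le\!a\,\exists y\!\le\!b\,\forall z\,\delta(x,y,X\res z,Y\res z).
\end{equation}

Say that a string $\sigma$ \emph{respects} a pair $a<b\le|\sigma|$ if:
\begin{enumerate}[(i)]
\item $\forall x\!\le\!a\,\exists y\!\le\!b\,\forall z\!\le\!|\sigma|\,\delta(x,y,X\res z,\sigma\res z)$, and
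\item every $e\le a$ that halts on $(X\res|\sigma|,\sigma)$ halts on $(X\res b,\sigma\res b)$.
\end{enumerate}
Condition (i) is a form of the apartness relation of \cite{lpy}. Call $s$ good for $X$ if some string of length $\max s$ respects all pairs from $s$. Let $\alpha(X,J)$ be the $\Pi^0_2$ formula $J=X'$.

We claim that $\RCA^*_0$ proves $(*_k)$ for each standard $k\ge1$. Otherwise, some model $(M_0,\Y_0)\models\RCA^*_0$ contains sets $X_0,X_0'$ and an infinite set $A$ with no $k$-subset good for $X_0$. By Lemma \ref{lem:friedberg} and (F4), there is $G$ such that $M_0[X_0,G]$ satisfies $\RCA_0+\bd\Sigma^0_2$ and the following sentence $\chi$:
\begin{quote}
there are $X_0$, $G$ and an index of a $\Sigma_2(X_0,G)$-definable class that is unbounded and contains no $k$-set good for $X_0$.
\end{quote}
Unboundedness of the class is $\Pi^0_3$. Since $k$ is standard, the other condition is $\Pi^0_2$. So $\neg\chi$ is $\forall\Pi^0_4$, and $S+\chi$ has a model.

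In that model, take witnesses for $\chi$, and take $Y_0$ with $\theta(X_0,Y_0)$. Choose $s_1<\cdots<s_k$ in the class one at a time. By \eqref{eq:bound} and strong $\Sigma^0_1$ collection, we can make $s_{i+1}$ so large that it is a bound as in \eqref{eq:bound} for $a=s_i$, and that every $e\le s_i$ in $(X_0,Y_0)'$ halts on $(X_0,Y_0)\res s_{i+1}$. Then $Y_0\res s_k$ respects all pairs from $\{s_1,\ldots,s_k\}$. This contradicts the choice of the class and proves the claim.

Return to $(M,\Y)$. By Lemma \ref{lem:transfer}, there is an infinite $H\in\Y$ all of whose nonempty finite subsets are good for $X$. The strings $\sigma$ that respect all pairs $a<b\le|\sigma|$ from $H$ form an infinite tree. Let $Y\in\Y$ be a path, and let $a<b$ be in $H$. By (i) and $\bd\Sigma^0_1$, for each $x\le a$ some $y\le b$ satisfies $\forall z\,\delta(x,y,X\res z,Y\res z)$. So $\theta(X,Y)$ holds. By (ii), a number $e\le a$ is in $(X,Y)'$ exactly if it halts on $(X,Y)\res b$. So $(X,Y)'$ is $\Delta_1(X,Y,H)$ and belongs to $\Y$.
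\end{proof}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item $\FR$ is a $\Pi^1_1$-conservative extension of $\UU_2$.
\item $\FR$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\bd\Sigma^0_2$, and hence $\forall\Pi^0_3$-conservative over $\RCA_0$.
\item A $\forall\exists\Sigma^0_4$ sentence is provable in $\FR$ if and only if it is $\forall\Pi^0_4$-conservative over $\RCA_0+\bd\Sigma^0_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ consist of $\UU_2$, all tame sentences, and the sentences
\begin{equation}\label{eq:cert}
\forall X\,\bigl(\pi(X)\Rightarrow\exists W,G\,\pi^c(X,W,G)\bigr)\qquad(\pi\in\Pi^0_3).
\end{equation}
We prove the three assertions for $S$, and then show that $S$ is equivalent to $\FR$.

Let $(M,\X)\models\UU_2$ be countable and let $X_0\in\X$. Choose a tuple $W_0$ from $\X$ that includes $X_0$ and is such that some short set of the jump structure is $\Delta_2(W_0)$. By Lemma \ref{lem:inv}, $M[W_0,W_0']\models\UU_1$. By (F2) and the same lemma, this model has an $\omega$-extension $(M,\Y)\models\UU_1+\WKL$.

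We build tuples $W_0,W_1,\ldots$, each extending the previous one, with $W_m,W_m'\in\Y$. At step $m$ we consider a set $X$ that is $\Delta_1(W_m)$, and either a tame sentence or an instance of \eqref{eq:cert}. For a tame sentence, we apply Lemma \ref{lem:low} to $(X,W_m)$, treating $W_m$ as a dummy variable, and put $W_{m+1}=(W_m,Y)$. For an instance of \eqref{eq:cert} with $\pi(X)$ true, we apply Lemma \ref{lem:cert}(b) and put $W_{m+1}=(W_m,G)$. There are countably many tasks, so we can arrange to treat all of them.

The union of the models $M[W_m]$ satisfies $\RCA_0+\bd\Sigma^0_2$, all tame sentences, and \eqref{eq:cert}. Its jump structure extends $M[W_0,W_0']$, so it satisfies $\UU_1$ by Lemma \ref{lem:inv}. Thus the union is a model of $S$ that has first-order part $M$ and contains $X_0$. This proves (a) for $S$. Then (b) follows from Lemma \ref{lem:u2} and (F5), and (c) follows from (b) and (T2).

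Clearly $S$ contains $\FR$. By (b) for $S$, every $\forall\exists\Sigma^0_3$ consequence of $S$ is an axiom of $\FR$. This applies to $\bd\Sigma^0_2$. Over $\RCA_0+\bd\Sigma^0_2$, every remaining axiom of $S$ has the form $\forall X\,\exists Y\,\pi(X,Y)$ with $\pi\in\Pi^0_3$. By \eqref{eq:cert}, $S$ proves $\forall X\,\exists Y,W,G\,\pi^c(X,Y,W,G)$. This sentence is $\forall\exists\Sigma^0_3$, so it is an axiom of $\FR$. By Lemma \ref{lem:cert}(a), it implies the original axiom. Hence $\FR$ proves $S$.
\end{proof}

For example, the tree theorem for pairs and two colours is tame by \cite{lp:csl}, so all its $\Pi^1_1$ consequences are provable in $\UU_2$. For a particular principle this bound need not be optimal, as Hwang's theorem shows. By part (a), it is optimal for the class.

\begin{remark}
That conservative principles can be combined is the subject of the amalgamation theorem in \cite{py}, which we have not used. The bound $\Sigma^0_3$ in the definition of $\FR$ cannot be raised without losing finitistic reducibility. The genericity principle $\Pi^0_1\mathrm{G}$ is $\forall\exists\Sigma^0_4$ and $\Pi^1_1$-conservative over $\RCA_0$, but together with $\bd\Sigma^0_2$ it implies $\ind\Sigma^0_2$ \cite{hss}.
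\end{remark}

\begin{question}
Is there a natural combinatorial theorem that axiomatizes $\FR$ over $\UU_2$?
\end{question}

\section{The first-order consequences}\label{sec:fo}

For $\ell\ge1$, let $\Delta_\ell\hy\chi$ be the first-order sentence saying that the $\Delta_\ell$-definable sets satisfy $\chi$. If $M\models\bd\Sigma_\ell+\exp+\neg\ind\Sigma_\ell$, then $(M,\Delta_\ell\Def(M))$ is a model of $\RCA^*_0+\neg\ind\Sigma^0_1$. If moreover $\ell\ge2$, it is the jump structure of $(M,\Delta_{\ell-1}\Def(M))\models\RCA_0+\bd\Sigma^0_2$.

We use the following result of \cite[Section 3]{kky}: if $(M,\X)\models\RCA^*_0+\RT^3_2$ and $M\models\ind\Sigma_{\ell-1}$, then $\Delta_\ell\Def(M)\subseteq\X$ and $M\models\bd\Sigma_\ell$. The shape of the next theory is also taken from there.

\begin{definition}
The theory $\RR$ consists of $\ind\Delta_0+\exp$ and the sentences
\[(\ind\Sigma_{\ell-1}\wedge\neg\ind\Sigma_\ell)\Rightarrow(\bd\Sigma_\ell\wedge\Delta_\ell\hy\RTA\wedge\Delta_\ell\hy\chi)\]
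for $\ell\ge1$ and $\chi\in\CL$. For $\ell=1$, the conjunct $\ind\Sigma_0$ is omitted.
\end{definition}

\begin{theorem}\label{thm:fo}
\begin{enumerate}[(a)]
\item $\RR$ axiomatizes the first-order consequences of $\RCA^*_0$ plus all $\forall\exists\Sigma^0_3$ sentences that are $\forall\Pi^0_3$-conservative over $\RCA^*_0$.
\item $\RR+\ind\Sigma_1$ axiomatizes the first-order consequences of $\FR$.
\item Part (b) remains true if we keep only those axioms of $\FR$ that hold in $(\omega,\mathcal{P}(\omega))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:weak}, the theory in (a) is $\UU_1+\WKL$. By (F2) and Lemma \ref{lem:inv}, it has the same first-order consequences as $\UU_1$. By Theorem \ref{thm:main}, we may replace $\FR$ by $\UU_2$ in (b).

Let $(M,\X)\models\UU_1$ and $M\models\ind\Sigma_{\ell-1}+\neg\ind\Sigma_\ell$. Since $\RTA$ implies $\RT^3_2$, we have $M\models\bd\Sigma_\ell$ and $\Delta_\ell\Def(M)\subseteq\X$. By Lemma \ref{lem:inv}, the $\Delta_\ell$-definable sets satisfy $\UU_1$. So $\UU_1$ proves $\RR$. Passing to jump structures, we see that $\UU_2$ proves $\RR+\ind\Sigma_1$.

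Conversely, let $M\models\RR+\varphi$, where $\varphi$ is a first-order sentence. We show that $\varphi$ is consistent with $\UU_1$, and with $\UU_2$ if $M\models\ind\Sigma_1$.

If $M\not\models\PA$, let $\ell$ be least such that $\ind\Sigma_\ell$ fails. Then $(M,\Delta_\ell\Def(M))\models\UU_1$. If $\ell\ge2$, then also $(M,\Delta_{\ell-1}\Def(M))\models\UU_2$.

If $M\models\PA$, then its definable sets form a model of $\ACA_0$ in which $\varphi$ has Skolem functions. The existence of such functions is a statement $\exists Z\,\alpha(Z)$ with $\alpha\in\Pi^0_2$, and it implies $\varphi$. By Theorem \ref{thm:u1} and Lemma \ref{lem:u2}, it is consistent with $\UU_1$ and with $\UU_2$. This proves (a) and (b).

For (c), it is enough to derive $\RR$ from the true axioms of $\FR$. If $\psi$ is a $\forall\exists\Sigma^0_3$ axiom of $\FR$, then $\ind\Sigma^0_2\vee\psi$ is equivalent to a true one. So if $\ind\Sigma^0_2$ fails, we have all of $\FR$, and hence $\RR$.

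Now suppose that $\ind\Sigma^0_2$ holds. At the end of the proof of Theorem \ref{thm:main}, we found an axiom of $\FR$ that implies $\Delta^0_2\hy\RTA$. This axiom is true, by Lemma \ref{lem:cert}(b) in the standard model. So the jump structure satisfies $\RCA_0+\RT^3_2$, and therefore $\ACA_0$. Thus $\PA$ holds, and $\PA$ proves $\RR$.
\end{proof}

\begin{corollary}
The first-order consequences of $\FR$ form a subtheory of $\PA$ that does not prove $\ind\Sigma_2$ and whose $\Pi_4$ fragment is $\bd\Sigma_2$. This theory proves $\ind\Sigma_\ell\Rightarrow\bd\Sigma_{\ell+1}$ for every $\ell\ge1$, so it is contained in no $\ind\Sigma_\ell$.
\end{corollary}

\begin{proof}
The theory $\UU_2$ is consistent with $\neg\ind\Sigma_2$ by Lemma \ref{lem:u2}. The rest is immediate from Theorems \ref{thm:main} and \ref{thm:fo}.
\end{proof}

\begin{remark}
The reference to $\Pi_2$ truth in $\CL$ is unavoidable. Lemma \ref{lem:u2}, applied to $\neg\ind\Sigma_2$, and Lemma \ref{lem:inv} give a model of $\RR+\ind\Sigma_1+\neg\ind\Sigma_2$ whose $\Delta_2$-definable sets have $\II=\omega$. So $\FR$ proves $\neg\ind\Sigma_2\Rightarrow\Delta_2\hy\CL_\delta$ exactly if $\forall x\,\exists y\,\delta$ is true. Hence its first-order consequences are not computably axiomatizable.
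\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:refl}}\label{app}

We assume that $\RCA^*_0$ proves $(*_k)$ for each standard $k\ge1$, and show that $\RCA^*_0+\CL$ proves $(*_k)$ for all $k\ge1$ in $\II$. The evaluation of short proofs along an infinite set is familiar from the consistency arguments in \cite{kky,kwy}.

\begin{proof}
Let $\Bad(c,k,N)$ be the elementary formula saying that $c$ codes a pair $(t,z)$, where $t$ is an $N$-set that is $\alpha$-sparse for $z$ and has no $k$-subset good for $z$.

We first show that for every standard $k\ge1$ there is a standard $N$ such that $\EFA\vdash\forall c\,\neg\Bad(c,k,N)$. Otherwise, by compactness, some $K\models\EFA$ contains such a pair $(t,z)$ with $t$ of nonstandard size. Let $M$ be the supremum of the first $\omega$ elements of $t$, and let $Z$ be the trace of $z$ on $M$. By Lemma \ref{lem:sparse}(b), $(M,\Cod(K/M))\models\RCA^*_0+\alpha(Z)$. In this model, $t\cap M$ is infinite and has no good $k$-subset. This contradicts $(*_k)$.

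Next we turn these proofs into propositional objects. The theory $\EFA$ is finitely axiomatizable \cite[Chapter V]{hp}, so it is axiomatized by the universal closures of finitely many elementary formulas. For each bounded quantifier in these formulas and in $\Bad$, add a function symbol for the least witness (or counterexample), with value $0$ if there is none. Together with the Skolem axioms, this gives a finite universal theory $E$ in a finite language. It contains $\EFA$ and makes $\Bad$ equivalent to an open formula, which we also call $\Bad$. Every model of $\EFA$ expands to a model of $E$ by elementary functions. There is a standard $d$ such that, provably in $\EFA$, each function of the language is bounded by the $d$-th iterate of $2^x$ applied to its largest argument.

Add a constant $\mathsf{c}$. By Herbrand's Theorem, the following $\Pi_2$ statement is true in $\omega$:
\begin{quote}
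for every $k\ge1$ there are $N$ and a propositionally unsatisfiable finite set $P$ consisting of $\Bad(\mathsf{c},\overline{k},\overline{N})$ and of closed instances of the axioms of $E$ and the equality axioms.
\end{quote}

Now work in a model of $\RCA^*_0+\CL$, and let $k\ge1$ be in $\II$. By $\CL$, there are $N$ and $P$ as above, and a bound $p$ on the depth of the terms in $P$, such that $N$ and $d(p+1)$ belong to $\II$.

Suppose that $\Bad(c,k,N)$ holds for some $c$. The orbit of $c$ under $2^x$ is infinite, so the $d(p+1)$-th iterate of $2^x$ at $c$ exists. Using that number as a bound, elementary induction gives an evaluation of all subterms occurring in $P$, with $\mathsf{c}$ interpreted as $c$. This evaluation determines a finite truth assignment to the atomic sentences of $P$. The assignment satisfies $\Bad(\mathsf{c},\overline{k},\overline{N})$. It also satisfies every other member of $P$, because each is an instance of one of finitely many standard open formulas that hold universally. This contradicts the unsatisfiability of $P$. Hence $\forall c\,\neg\Bad(c,k,N)$.

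Finally, suppose that $\alpha(Z)$ holds and $A$ is infinite. By Lemma \ref{lem:sparse}(a), $A$ has an $N$-subset $t$ that is $\alpha$-sparse for $Z$. The code of $(t,Z\res\max t)$ does not satisfy $\Bad$, so $t$ has a $k$-subset that is good for $Z$. This proves $(*_k)$.
\end{proof}

\end{document}
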